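\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Hi}{\mathcal H}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Orientations for non-spin cobordisms]{Coherent orientations for exact Lagrangian cobordisms without spin structures}
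\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L\subset\R\times J^1(M)$ be an exact Lagrangian cobordism with Legendrian ends. Karlsson proved that if $L$ is spin, then it induces a morphism between the Chekanov--Eliashberg algebras of its ends over the integers. We remove the spin hypothesis, including orientability. Every $L$ induces, functorially, a signed morphism with coefficients in the group ring of $\pi_1(L)$ twisted by $w_2(L)$. This ring is free over $\Z$ exactly when $w_2(L)$ vanishes on $\pi_2(L)$, as it always does if the ends have dimension at most two.

We also show that this ring cannot be improved. In particular, for every $n\geq3$ there is an exactly fillable Legendrian sphere in $\R^{2n+1}$ whose integral DGA has no augmentation to $\Z$, because $2$ is a boundary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
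Let $M$ be a smooth $n$-manifold, and equip $J^1(M)=T^*M\times\R$ with the contact form $\alpha=dz-\sum y_jdx_j$. To a closed Legendrian $\Lambda\subset J^1(M)$ one associates its \emph{Chekanov--Eliashberg algebra} $\A(\Lambda)$. This differential graded algebra (DGA) has one generator for each Reeb chord, and its differential counts pseudo-holomorphic disks. An exact Lagrangian cobordism $L$ from $\Lambda_+$ to $\Lambda_-$ gives a DGA-morphism $\Phi_L:\A(\Lambda_+)\to\A(\Lambda_-)$. Over $\Z_2$ this requires nothing of the topology of $L$ \cite{Ekh,EHK}.

Over $\Z$ the disks need signs. Ekholm, Etnyre and Sullivan supplied them for spin Legendrians \cite{EES05,EES07}. Karlsson then proved that $\Phi_L$ is defined over $\Z$, and is functorial, when $L$ is spin \cite[Theorems 2.5 and 2.6]{Kar}. The later versions known to us, with coefficients in group rings \cite{CDRGG} or in chains on the based loop space \cite{EL}, keep a hypothesis of spin type outside characteristic two. Non-orientable fillings have been studied in characteristic two \cite{CSC}. Yet cobordisms that are not spin are plentiful \cite{DRs,EGL}.

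In this paper we construct $\Phi_L$ with signs for \emph{every} exact Lagrangian cobordism, and prove that it is functorial. The coefficients lie in a ring $R(L)$, which is a twisted integral group ring of $\pi_1(L)$ if $w_2(L)$ vanishes on $\pi_2(L)$, and is $\Z_2[\pi_1(L)]$ otherwise. For spin $L$ this recovers Karlsson's theorems. For $n\leq2$ every cobordism, orientable or not, induces a morphism in characteristic zero.

We then prove a converse. For a large class of manifolds $K$ we construct a filling $L\cong K$ such that every relation of $R(L)$ already holds in the Legendrian contact homology of its boundary. So no better coefficient ring exists in general, and Karlsson's theorem is false without the spin hypothesis in every dimension $n\geq3$, even when the ends are spin.

The closest earlier idea is due to Rezchikov \cite{Rez}, who followed a suggestion of Witten. He used the same twisted group ring, and the condition that $w_2$ vanish on $\pi_2$, to define integral Floer homology for closed exact Lagrangians that are not Pin. We bring this ring to Legendrian contact homology, where disks have many punctures and break into buildings. We use orientation lines in the manner of Seidel \cite{Sei}. The fillings in the converse are built by Dimitroglou Rizell's ambient surgery \cite{DRs}, see also \cite{BST}, and the existence of fillings of these diffeomorphism types is known \cite{EGL}. The new point there is the computation of the relations. A related dependence on $w_2$ is known for symplectic homology of cotangent bundles \cite{Kra}, and other Legendrians whose invariants depend on the characteristic appear in \cite{LS}. We do not use these two results.

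\subsection{Organization of the paper}
Section \ref{sec:main} introduces the coefficients and states the results. Section \ref{sec:disks} collects the analytic input. In Section \ref{sec:or} we orient the moduli spaces and prove that the differential squares to zero. Section \ref{sec:cob} treats the cobordism maps, and Section \ref{sec:sharp} proves the converse.

\section{Main results}\label{sec:main}

Throughout, $M$ is closed or $\R^n$, or more generally satisfies the condition at infinity in \cite{EES07}. Legendrians are closed and chord generic. We write $X=\R\times J^1(M)$, with symplectic form $d(e^t\alpha)$. A \emph{cobordism} from $\Lambda_+$ to $\Lambda_-$ is an embedded Lagrangian $L\subset X$ which, outside a compact set, consists of a positive end over $\Lambda_+$ and a negative end over $\Lambda_-$, and on which $e^t\alpha$ has a primitive that is constant on each of the two ends. It is a \emph{filling} if $\Lambda_-=\emptyset$. We let $\bar L=L\cup\Lambda_+\cup\Lambda_-$ be its closure in $\bar X=[-\infty,\infty]\times J^1(M)$.

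We fix a background class $\fb\in H^2(M;\Z_2)$, and omit pullbacks from $M$ in the notation. The reader may take $\fb=0$.

\subsection{Twisted coefficients}
A \emph{line} is a free abelian group of rank one, placed in even or odd degree. Tensor products of lines obey the Koszul sign rule.

\begin{defi}
A \emph{twisting} $\fo$ of a space $Y$ assigns a line $\fo(\gamma)$ to each path $\gamma$ in $Y$. These lines form a local system on each space of paths with fixed end points, and come with associative isomorphisms of local systems $\fo(\gamma)\otimes\fo(\gamma')\to\fo(\gamma\gamma')$.

A \emph{coefficient system} for $\fo$ is a $\Z_2$-graded unital ring $k$ together with degree preserving additive maps $\rho:\fo(\gamma)\to k$ that are multiplicative, are invariant under parallel transport, and send generators to units.
\end{defi}

Choose a generator $e_\gamma$ of each line. Define singular $\Z_2$-cochains by $p(\gamma)=\deg\fo(\gamma)$ and
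\[
e_{T_{01}}e_{T_{12}}=(-1)^{w(T)}e_{T_{02}},
\]
where the two sides are compared across the $2$-simplex $T$. These are cocycles. Their classes $w_1(\fo)$ and $w_2(\fo)$ do not depend on the generators. If $Y$ is connected, concatenation of based loops makes
\[
R(Y)=H_0(\Omega Y;\fo)
\]
a $\Z_2$-graded ring.

\begin{lma}\label{lma:ring}
Let $\fo$ be a twisting of a CW complex $Y$, which is connected except possibly in \textup{(c)}.
\begin{enumerate}
\item[(a)] If $w_2(\fo)$ vanishes on $\pi_2(Y)$, then it comes from a unique class $w\in H^2(\pi_1(Y);\Z_2)$, and $R(Y)$ is the twisted group ring $\Z^w[\pi_1(Y)]$. That is, it is free over $\Z$ on symbols $[g]$, with $[g][h]=(-1)^{w(g,h)}[gh]$. Otherwise $R(Y)=\Z_2[\pi_1(Y)]$.
\item[(b)] If every point is joined to the base point by a path of even degree, then there is a coefficient system in $R(Y)$ which is tautological on based loops.
\item[(c)] If $w_2(\fo)=0$, then there is a coefficient system in $\Z[q]/(q^2-1)$, with $q$ odd, such that $\rho(e_\gamma)=\pm q^{p(\gamma)}$.
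\item[(d)] If $Y$ is obtained from a connected subcomplex $Y'$ by attaching cells of dimension at least two, then $R(Y')\to R(Y)$ is onto. Its kernel is generated by one relation for each $2$-cell, given by parallel transport across that cell.
\end{enumerate}
\end{lma}

The next statement replaces the choice of a spin structure. The twisting in it depends on an auxiliary choice at each point, called a \emph{marking}.

\begin{prp}\label{prp:twist}
Every Legendrian $\Lambda$ and every cobordism $\bar L$ carries a twisting, compatible with restriction to the ends and with concatenation, such that
\[
w_1(\fo_L)=w_1(L),\qquad w_2(\fo_L)=w_2(L)+\fb,
\]
and likewise for $\Lambda$. By changing the marking one can change the degree cocycle $p$ by any coboundary.
\end{prp}

For connected $L$ we write $R(L)=R(\bar L)$. When we use this ring, or $R(\Lambda)$, as coefficients, we choose the marking so that Lemma \ref{lma:ring}(b) applies.

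\subsection{Legendrian contact homology}
Let $(k,\rho)$ be a coefficient system on $\Lambda$. Let $\A(\Lambda;k)$ be the free product of $k$ with the free ring on the Reeb chords of $\Lambda$. Thus the chords need not commute with $k$. For $k=\Z$ this is the usual algebra, and $\A(\emptyset;k)=k$.

Let $u$ be a rigid disk with positive puncture $a$, negative punctures $b_1,\dots,b_m$ and boundary arcs $\gamma_0,\dots,\gamma_m$. In Section \ref{sec:or} we define $\Z_2$-degrees of the chords, and a generator
\[
\sigma(u)=e_0\otimes\dots\otimes e_m\in\fo(\gamma_0)\otimes\dots\otimes\fo(\gamma_m)
\]
which does not depend on $\rho$. It plays the role of the sign of $u$. Put
\begin{equation}\label{eq:rhou}
\rho(u)=\rho(e_0)\,b_1\,\rho(e_1)\cdots b_m\,\rho(e_m).
\end{equation}
Define $\partial a=\sum_u\rho(u)$, summing over the rigid disks of $\R\times\Lambda$ with positive puncture $a$, up to translation. Set $\partial|_k=0$ and extend by the signed Leibniz rule.

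\begin{thm}\label{thm:d}
For every Legendrian $\Lambda$ and every coefficient system on it, $\partial$ is odd and $\partial^2=0$.
\end{thm}

\subsection{Exact Lagrangian cobordisms}
A coefficient system $(k,\rho)$ on $\bar L$ restricts to $\Lambda_\pm$. Define $\Phi_L(a)=\sum_u\rho(u)$, summing over the rigid disks of $L$ with positive puncture $a$. Extend $\Phi_L$ to a ring homomorphism that is the identity on $k$.

\begin{thm}\label{thm:phi}
For every cobordism $L$ and every coefficient system on $\bar L$,
\[
\Phi_L:\A(\Lambda_+;k)\to\A(\Lambda_-;k)
\]
is a DGA-morphism. In particular, every connected cobordism induces a DGA-morphism with coefficients in $R(L)$.
\end{thm}

\begin{thm}\label{thm:funct}
Let $L_1$ go from $\Lambda_0$ to $\Lambda_1$, let $L_2$ go from $\Lambda_1$ to $\Lambda_2$, and fix a coefficient system on $\bar L_1\cup_{\Lambda_1}\bar L_2$. If the concatenation $L_1\#L_2$ has a sufficiently long neck, then
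\[
\Phi_{L_1\#L_2}=\Phi_{L_2}\circ\Phi_{L_1}.
\]
Moreover $\Phi_{\R\times\Lambda}=\id$ when all data are translation invariant.
\end{thm}

\begin{cor}\label{cor:special}
Let $L$ be a cobordism.
\begin{enumerate}
\item[(a)] If $L$ is orientable and $w_2(L)=\fb$, one can take $k=\Z$. Then $\partial$ and $\Phi_L$ are signed counts of disks.
\item[(b)] If $w_2(L)=\fb$, one can take $k=\Z[q]/(q^2-1)$. If also $L$ is a filling of an orientable $\Lambda$, then its mod $2$ augmentation lifts to an ungraded augmentation $\A(\Lambda;\Z)\to\Z$.
\item[(c)] If $n\leq2$ and $\fb=w_1(M)^2$, then \textup{(b)} applies to every $L$.
\item[(d)] If $L$ is a connected filling of a connected $\Lambda$, and $w_2(L)+\fb$ vanishes on $\pi_2(L)$, then the unit has infinite order in the homology of $\A(\Lambda;R(\Lambda))$.
\end{enumerate}
\end{cor}

For $\fb=0$, part (a) and Theorem \ref{thm:funct} give the statements of \cite[Theorems 2.5 and 2.6]{Kar}.

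\subsection{Sharpness}
Here $M=\R^n$, so $\fb=0$. The complexified tangent bundle of any filling is then trivial.

\begin{thm}\label{thm:sharp}
Let $n\geq3$. Let $K$ be a compact $(n+1)$-manifold with $TK\otimes\C$ trivial, built from one $0$-handle and handles of indices $1,\dots,n-1$. Then there are a Legendrian $\Lambda\subset J^1(\R^n)$, a filling $L$ of $\Lambda$ with $\bar L\cong K$, and a regular almost complex structure, such that the homomorphism
\[
R(\Lambda)\to H_*(\A(\Lambda;R(\Lambda)))
\]
has the same kernel as the surjection $R(\Lambda)\to R(L)$.
\end{thm}

So a homomorphism $R(\Lambda)\to k$ extends to an augmentation if and only if it factors through $R(L)$.

\begin{cor}\label{cor:ex}
\textup{(a)} For every $n\geq3$ there is a Legendrian sphere $\Lambda\subset J^1(\R^n)$ with a simply connected filling, such that the unit has order two in $H_*(\A(\Lambda;\Z))$. There is no DGA-morphism $\A(\Lambda;\Z)\to\Z$, and $w_2$ is non-zero on $\pi_2$ of every filling of $\Lambda$.

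\textup{(b)} For every finitely presented group $G$ and every $w\in H^2(G;\Z_2)$ there is a fillable spin Legendrian $\Lambda\subset J^1(\R^3)$ such that the image of $R(\Lambda)\cong\Z[\pi_1(\Lambda)]$ in Legendrian contact homology is $\Z^w[G]$.
\end{cor}

For $G=\Z_2$ and $w\neq0$ the ring in (b) is $\Z[i]$, so the DGA has an augmentation to $\C$ but none to $\R$. For $G=\Z^2$ and $w\neq0$ it is generated by two anticommuting units. The DGA then has a representation on $\Z^2$, but no augmentation to a commutative ring in which $2\neq0$.

\begin{rmk}
We do not treat invariance of the twisted DGA under Legendrian isotopy, or of $\Phi_L$ up to DGA-homotopy. Neither is used below. In the spin case we do not match our signs term by term with those of \cite{EES05,Kar}. The counterexample in Corollary \ref{cor:ex}(a) holds for their signs too, by Remark \ref{rmk:EES}.
\end{rmk}

\section{Punctured pseudo-holomorphic disks}\label{sec:disks}

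\subsection{Moduli spaces}
We use compatible almost complex structures $J$ on $X$ that are cylindrical near the ends, and cylindrical everywhere when the boundary condition is $\R\times\Lambda$.

The domain of a disk is the closed upper half-plane, with coordinate $\zeta$, a positive puncture at $\infty$, and negative punctures $p_1<\dots<p_m$ on $\R$. Strip coordinates are given by $\zeta=e^{\pi(s+i\tau)}$ near $\infty$ and by $\zeta-p_i=e^{\pi(s+i\tau)}$ near $p_i$. Thus $s\to+\infty$ at the positive puncture and $s\to-\infty$ at the negative ones.

Let $\M_L(a,\mathbf b)$ be the space of $J$-holomorphic disks with boundary on $L$, asymptotic to the chord $a$ at $t=+\infty$ and to the chords $\mathbf b=b_1\cdots b_m$ at $t=-\infty$. Disks that differ by a map $\zeta\mapsto p+\lambda\zeta$, with $p\in\R$ and $\lambda>0$, are identified. For $L=\R\times\Lambda$ we write $\hat\M_\Lambda(a,\mathbf b)$, and we exclude the trivial strips from this space. A disk is \emph{rigid} if it lies in a $0$-dimensional component of $\M_L$, or in a $1$-dimensional component of $\hat\M_\Lambda$.

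We regard a chord $c$ as a path from its upper end point $c^+$ to its lower end point $c^-$. Reading the boundary of a disk $u$ from left to right gives a word
\[
\partial u=\gamma_0\,b_1\,\gamma_1\cdots b_m\,\gamma_m
\]
of composable paths and chords, which runs from $a^+$ to $a^-$. The arcs $\gamma_i$ lie in $\bar L$. For disks of $\R\times\Lambda$ we project them to $\Lambda$.

For generic $J$ the following facts hold. They are the basis of the mod $2$ theory and involve no orientability assumption. See \cite{BEH}, \cite{Ekh}, \cite[Section 3]{EHK} and \cite{DRl}. The same facts are used in all dimensions in \cite{Kar}.
\begin{enumerate}
\item[(A1)] The moduli spaces are transversely cut out. Each chord is the positive puncture of finitely many rigid disks, up to translation.
\item[(A2)] The $1$-dimensional part of $\hat\M_\Lambda/\R$ is compactified by adding one boundary point for each pair $(u_0,u_1)$ of rigid disks, with $u_1$ attached at a negative puncture of $u_0$.
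\item[(A3)] The $1$-dimensional part of $\M_L$ is compactified by adding one boundary point for each building of one of two types. The first is a rigid disk $u_0$ of $\R\times\Lambda_+$ with a rigid disk of $L$ attached at every negative puncture. The second is a rigid disk $u_0$ of $L$ with a rigid disk $u_1$ of $\R\times\Lambda_-$ attached at one negative puncture.
\item[(A4)] As the neck of $L_1\#L_2$ is stretched, its rigid disks become regular and correspond bijectively to the buildings they converge to. These consist of a rigid disk of $L_1$ with a rigid disk of $L_2$ attached at every negative puncture.
\end{enumerate}

\subsection{The linearized operator}
Fix a small $\delta>0$. Let $\Hi_u$ be the Sobolev space of sections of $u^*TX$ with boundary values in $TL$, with the weight $e^{-\delta s}$ on every end. So sections must decay at the negative punctures, while the constant section $\partial_t$ is allowed at the positive one. The linearized operator $D_u$ on $\Hi_u$ is Fredholm. After conjugating by the weight, it has a non-degenerate asymptotic operator $A_c$ at each chord $c$, which is the same for positive and negative punctures.

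Let $\fa$ be the Lie algebra of the affine group, oriented by the basis $(\partial_\zeta,\zeta\partial_\zeta)$. For $v\in\fa$ the section $du(v)$ solves the linearized equation. Choose a cut-off function $\chi_i$ that equals $1$ near $p_i$ and is supported close to $p_i$. Let $\tilde D_u$ be the extension of $D_u$ to
\[
\tilde\Hi_u=\Hi_u\oplus\bigoplus_{i=1}^m\chi_i\,du(\fa).
\]
This is a stabilization of $D_u$ by $\fa^m$, through compactly supported sections. In the $i$th summand, $\partial_\zeta$ moves the puncture $p_i$, and $(\zeta-p_i)\partial_\zeta$ shifts the $t$-coordinate at $p_i$. These are exactly the variations that $\Hi_u$ omits. Hence transversality says that $\tilde D_u$ is onto, and then
\begin{equation}\label{eq:tangent}
T_u\M=\Ker\tilde D_u/du(\fa),
\end{equation}
where $\M$ is $\M_L$ or $\hat\M_\Lambda$. Since $\fa$ is oriented and even-dimensional, its copies can be reordered or removed without signs. This is why no signs from conformal variations will appear.

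\section{Orientation conventions}\label{sec:or}

\subsection{Proof of Lemma \ref{lma:ring}}
Parallel transport along a homotopy acts on the generators $e_\gamma$ by the value of $w$ on the $2$-chain that the homotopy sweeps out. Read backwards, this rule builds a twisting from any pair of normalized cocycles $(p,w)$. Thus every pair of classes $(w_1(\fo),w_2(\fo))$ occurs.

(a) Each component of $\Omega Y$ has fundamental group $\pi_2(Y)$, and the monodromy of $\fo$ is given by $w_2(\fo)$. So each component contributes $\Z$ to $R(Y)$ if $w_2(\fo)$ vanishes on $\pi_2(Y)$, and $\Z_2$ otherwise. The rest follows from the definition of $w$ and Hopf's exact sequence
\begin{equation}\label{eq:hopf}
0\to H^2(\pi_1(Y);\Z_2)\to H^2(Y;\Z_2)\to\operatorname{Hom}(\pi_2(Y),\Z_2).
\end{equation}

(b) For each $x$ choose an even path from the base point to $x$ and a generator $g_x$ of its line, taking the unit at the base point. Modulo parallel transport, $g_x$ has an inverse over the reversed path. For a path from $x$ to $y$ put $\rho(e)=g_xeg_y^{-1}$.

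(c) Write $w$ as the coboundary of a cochain $f$, and put $\rho(e_\gamma)=(-1)^{f(\gamma)}q^{p(\gamma)}$.

(d) Every loop deforms into the $1$-skeleton. Every homotopy of edge loops deforms into a sequence of moves across single $2$-cells. So $R(Y)$ is generated by the lines of edge loops, with one relation for each $2$-cell. \qed

\subsection{Gluing of Fredholm operators}
For a Fredholm operator $D$, let $|D|$ be the line generated by the two orientations of $\det D$, with their sum set to zero. Its degree is the index. We define $|E|$ for a vector space $E$ in the same way. We use the following standard facts about real Cauchy--Riemann operators with Lagrangian boundary conditions and non-degenerate strip-like ends. See \cite[Section 11]{Sei}, \cite[Section 3.2]{EES05} and \cite{Zin}.

\begin{enumerate}
\item[(L1)] The lines $|D|$ form local systems. A stabilization $\tilde D$ of $D$ by a space $E$ gives an isomorphism $|D|\otimes|E|\cong|\tilde D|$. These isomorphisms are compatible with each other and with direct sums, and for surjective $D$ they are induced by $0\to\Ker D\to\Ker\tilde D\to E\to0$.
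\item[(L2)] Glue operators $D_0,\dots,D_l$ along pairs of ends with equal asymptotic operators, after stabilizing them by compactly supported sections so that they are onto. For long necks the glued operator is onto, also after a perturbation that tends to zero in norm. There is an isomorphism $G$ from the sum of the kernels to its kernel, such that the restriction of $G(\xi_0,\dots,\xi_l)$ to the $j$th piece tends to $\xi_j$ on compact sets. This defines a gluing isomorphism $\bigotimes_j|D_j|\to|D_0\#\cdots\#D_l|$. It is independent of the stabilizations and continuous in families. Iterated gluings agree in any order, under the Koszul rule.
\item[(L3)] Let $\Gr=U(N)/O(N)$ with $N\geq3$. The $\bar\partial$-operator on the disk with boundary condition a based loop in $\Gr$ has index $N$ plus the Maslov index. Its determinant line is non-orientable along the non-trivial element of $\pi_1(\Omega\Gr)=\pi_2(\Gr)=\Z_2$. See \cite[Lemma 11.7]{Sei} and \cite[Section 8.1]{FOOO}.
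\end{enumerate}

By (L1) and \eqref{eq:tangent}, the orientation of $\fa$ gives an isomorphism
\begin{equation}\label{eq:TD}
|T_u\M|\cong|D_u|,
\end{equation}
continuous in $u$. For a rigid disk we obtain a preferred generator $\eta_u\in|D_u|$. If $u\in\M_L$, it is the canonical orientation of the zero space, and it is even. If $u\in\hat\M_\Lambda$, it is the orientation $\partial_t$, and it is odd.

\subsection{Test operators}
The operators of this subsection take the place of capping operators. Let $V\subset TX$ be the Lagrangian subbundle spanned by $\partial_t$ and the $\partial_{y_j}$. The bundles $TX$, $V$ and $TL$ extend to $\bar X$ and $\bar L$ by translation invariance.

A \emph{marking} is a choice, for each $x\in\bar L$, of a non-degenerate asymptotic operator $A_x$ on paths in $T_xX$ from $T_xL$ to $V_x$. No continuity in $x$ is required. We also fix a twisting $\ft$ of $M$ with
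\[
w_1(\ft)=w_1(M),\qquad w_2(\ft)=w_2(M)+\fb,
\]
and pull it back to $\bar X$. For $M=\R^n$ we take it to be trivial.

Let $W=\gamma_0c_1\gamma_1\cdots c_m\gamma_m$ be a composable word of paths in $\bar L$ and chords of $\Lambda_\pm$. A \emph{test operator} for $W$ consists of the following data.
\begin{enumerate}
\item A strip $\R\times[0,1]$ with $m$ negative punctures on its lower edge. We compactify it by adding an interval at each of its $m+2$ ends.
\item A map $f$ from this surface to $\bar X$ which follows $W$ along the lower edge and is constant on the two intervals at $s=\pm\infty$. The interval at the $i$th puncture is mapped to $c_i$.
\item A Cauchy--Riemann operator $D$ on $f^*TX$, with boundary condition $TL$ on the lower edge and $V$ on the upper edge. Its asymptotic operators are $A_{c_i}$ at the punctures, and those of the marking at $s=\pm\infty$.
\end{enumerate}
Paths and maps are tacitly smoothed. The upper edge of $f$ is unconstrained, and the surface deformation retracts onto the part where $f$ is prescribed. Therefore the space of test operators for $W$ is contractible. It follows that
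\[
\lambda(W)=|D|\otimes\ft(f|_{\text{upper edge}})
\]
is a well-defined line, and that it forms a local system as the paths in $W$ move with fixed end points. We define
\[
\fo_L(\gamma)=\lambda(\gamma),\qquad\fo(c)=\lambda(c),
\]
where in $\lambda(c)$ the two paths are constant. The degree of $c$ is the degree of $\fo(c)$. We fix a generator $e_c\in\fo(c)$ for each chord. For a Legendrian $\Lambda$ we make the same definitions inside $J^1(M)$, with the boundary condition $T(\R\times\Lambda)$.

There are two ways to glue. Joining two test operators end to end gives a test operator, and hence
\begin{equation}\label{eq:concat}
\lambda(W)\otimes\lambda(W')\to\lambda(WW').
\end{equation}
By (L2) these maps are associative. So $\fo_L$ is a twisting, and $\lambda(W)$ is the ordered tensor product of the lines of the letters of $W$.

Next, let $u$ be a disk with positive puncture $a$. If $u$ is a disk of $\R\times\Lambda_\pm$, project it to $\{\pm\infty\}\times J^1(M)$. Gluing $D_u$ into a puncture labelled $a$ also gives a test operator, with the same upper edge. We obtain an \emph{insertion} isomorphism
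\begin{equation}\label{eq:insert}
|D_u|\otimes\lambda(W\,a\,W')\to\lambda(W\,\partial u\,W').
\end{equation}
The simplest case is
\[
\kappa_u:|D_u|\otimes\fo(a)\to\fo(\gamma_0)\otimes\fo(b_1)\otimes\dots\otimes\fo(b_m)\otimes\fo(\gamma_m).
\]

\begin{lma}\label{lma:assoc}
\textup{(a)} Under \eqref{eq:concat}, the map \eqref{eq:insert} is given by moving $|D_u|$ next to $\fo(a)$, with the Koszul sign, and applying $\kappa_u$.

\textup{(b)} Let $u$ be close to a building with top disk $u_0$ and lower disks $u_1,\dots,u_l$. Identify $|D_{u_l}|\otimes\dots\otimes|D_{u_0}|$ with $|D_u|$ by gluing. Then $\kappa_u$ equals $\kappa_{u_0}$ followed by the insertions of $u_1,\dots,u_l$, and by parallel transport from the concatenated arcs to the arcs of $u$.
\end{lma}

\begin{proof}
In each case the two maps glue the same operators along the same ends, in different orders. They agree by (L2), since the space of test operators for the resulting word is contractible. The factors coming from $\ft$ are unchanged by insertion, and are multiplied in the same order on both sides.
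\end{proof}

\subsection{Proof of Proposition \ref{prp:twist}}
The construction is visibly compatible with restriction to the ends. It is also compatible with concatenation: the closure of $L_1\#L_2$ is identified with $\bar L_1\cup\bar L_2$ by reparametrizing $t$ on the cylindrical parts, and this preserves all the bundles involved.

Change the marking, and let $\ell_x$ be the line of a strip that interpolates between the old and the new operator at $x$. For a path from $x$ to $y$, the line $\fo(\gamma)$ is replaced by $\ell_x^{-1}\otimes\fo(\gamma)\otimes\ell_y$. This does not change $w_2(\fo)$, and it changes $p$ by the coboundary of $x\mapsto\deg\ell_x$. That function is the parity of a spectral flow, so it can be prescribed freely.

It remains to compute the classes. Write $\fo_L=\fo'\otimes\ft$, where $\fo'(\gamma)=|D|$ and we use $f(s,\tau)=\gamma(s)$. Choose a real bundle $E$ over $M$ such that $V\oplus E$ is trivial of rank $N\geq3$. Since $TX=V\otimes\C$, this trivializes $TX\oplus(E\otimes\C)$, and $TL\oplus E$ becomes a Gauss map $g:\bar L\to\Gr$.

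Add to $D$ the operator $\nabla_s+i\partial_\tau+1$ on $\gamma^*E\otimes\C$, with boundary condition $E$ on both edges. This operator is invertible and compatible with gluing. Hence, up to a change of marking, $\fo'$ is the pullback under $g$ of the twisting $\fo_{\Gr}$ of $\Gr$ defined by strips in $\C^N$ with upper boundary condition $\R^N$.

We have $\pi_1(\Gr)=\Z$ and $\pi_2(\Gr)=\Z_2$. By \eqref{eq:hopf}, a class in $H^2(\Gr;\Z_2)$ is determined by its value on $\pi_2$. The class $w_2$ of the tautological bundle is non-zero there. Capping off the two ends of the strip and applying (L3), we see that $\fo_{\Gr}$ has the same $w_1$ and $w_2$ as the tautological bundle. With $\mu=w_1(L)+w_1(M)$, the Whitney formula gives
\[
w_1(\fo')=\mu,\qquad w_2(\fo')=w_2(TL\oplus E)=w_2(L)+w_2(M)+w_1(M)\mu.
\]
By the Koszul rule,
\[
w_2(\fo'\otimes\ft)=w_2(\fo')+w_2(\ft)+w_1(\ft)w_1(\fo')=w_2(L)+\fb.
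\]
Finally, $w_1(\fo'\otimes\ft)=\mu+w_1(M)=w_1(L)$. \qed

\subsection{Orientation of disks}
For a rigid disk $u$ we define $\sigma(u)=e_0\otimes\dots\otimes e_m$ by
\[
\kappa_u(\eta_u\otimes e_a)=e_0\otimes e_{b_1}\otimes e_1\otimes\dots\otimes e_{b_m}\otimes e_m.
\]
Extend a coefficient system $\rho$ multiplicatively to the lines $\lambda(W)$ by setting $\rho(e_c)=c$. For any disk $u$ and any orientation $o$ of $T_u\M$, use \eqref{eq:TD} to define
\[
\langle u,o\rangle=\rho\big(\kappa_u(o\otimes e_a)\big).
\]
This changes sign with $o$. It is locally constant in $(u,o)$, because $\rho$ is invariant under parallel transport. For rigid $u$ we have $\rho(u)=\langle u,\eta_u\rangle$. Since $\kappa_u$ preserves degrees, $\partial$ is odd and $\Phi_L$ is even.

\subsection{Orientations near a building}
Consider a building $u_0,\dots,u_l$ as in (A2), (A3) or (A4). Let $I$ be the set of those $j$ for which $u_j$ is counted as a disk of a symplectization. Thus $I=\{0,1\}$ in (A2), $I=\{0\}$ or $I=\{1\}$ in (A3), and $I=\emptyset$ in (A4).

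For $j\in I$ the disk $u_j$ is non-trivial, so its projection to $J^1(M)$ is immersed at some interior point $\zeta_j$. We may take $\zeta_j$ outside the supports of the cut-off functions. Choose a small submanifold of codimension two in $J^1(M)$ that is transverse to the projected disk there. A disk $u$ close to the building meets it at a unique point corresponding to $\zeta_j$. Let $h_j(u)$ be the $t$-coordinate of $u$ at that point. This \emph{height} does not depend on the parametrization of $u$.

\begin{lma}\label{lma:glue}
For $u$ sufficiently close to the building, the forms $dh_j$, $j\in I$, are a basis of $T_u^*\M$. Taken in order of decreasing $j$, they define the orientation obtained by gluing $\eta_{u_l}\otimes\dots\otimes\eta_{u_0}$. If $I=\emptyset$, this means that the glued orientation is $\eta_u$.
\end{lma}

\begin{proof}
It suffices to consider a sequence of disks $u$ converging to the building. Parametrize them so that $u\to u_0$ and $u\circ\phi_j\to u_j$ up to translations in $t$, where $\phi_j(\zeta)=q_j+\lambda_j\zeta$ and $\lambda_j\to0$. On the necks and ends, $u$ is $C^1$-close to trivial strips. So $D_u$ is the gluing of the $D_{u_j}$, up to a perturbation that tends to zero. On the $j$th piece the weight of $u$ is $N_j$ times that of $u_j$, where $N_0=1$ and $N_j=\lambda_j^{-\delta/\pi}\to\infty$ for $j\geq1$.

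Now glue the surjective operators $\tilde D_{u_j}$. For $j\geq1$, let $\chi_j$ be the cut-off function of $u_0$ at the puncture where $u_j$ is attached, extended by $1$ over the neck and the $j$th piece. Up to a small perturbation, the glued operator is
\[
\hat D(\xi;v_1,\dots,v_l)=D_u\Big(\xi+\sum_{j=1}^l\chi_j\,du(v_j)\Big),\qquad\xi\in\tilde\Hi_u,\quad v_j\in\fa.
\]
Here the copies of $\fa$ at the punctures of $u_j$ are identified through $(\phi_j)_*$ and a positive factor, which preserves their orientations. By (L2) there is an isomorphism $G:\bigoplus_j\Ker\tilde D_{u_j}\to\Ker\hat D$ that realizes the gluing of orientations. Moreover, $N_j$ times the restriction of $G(\xi_0,\dots,\xi_l)$ to the $j$th piece tends to $\xi_j$.

Since $\chi_j\,du(v)\in\tilde\Hi_u$, we can define maps $\iota_j:\fa\to\Ker\hat D$ by
\begin{align*}
\iota_0(v)&=\Big(\big(1-\textstyle\sum_j\chi_j\big)du(v);\ v,\dots,v\Big),\\
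\iota_j(v)&=\big(\chi_j\,du(v);\ 0,\dots,-v,\dots,0\big),\qquad j\geq1.
\end{align*}
The map $v\mapsto-v$ preserves the orientation of $\fa$, and $\sum_{j\geq0}\iota_j(v)=(du(v);0,\dots,0)$. By (L1) and \eqref{eq:tangent}, it follows that
\begin{equation}\label{eq:quot}
\Ker\hat D\Big/\bigoplus_{j=0}^l\iota_j(\fa)=T_u\M,
\end{equation}
compatibly with the orientation of $\fa$ and with \eqref{eq:TD}.

Fix $v\in\fa$. The vector $\iota_0(v)$ vanishes on the lower pieces, and on the top piece it tends to $du_0(v)$. For $j\geq1$, consider $N_j^{-1}\iota_j((\phi_j)_*v)$. Its restriction to the $j$th piece, multiplied by $N_j$, tends to $du_j(v)$, and it vanishes on the other lower pieces. On the top piece it tends to zero, because $(\phi_j)_*v$ is bounded and $N_j\to\infty$. Hence $G^{-1}\iota_j(\fa)$ converges to $du_j(\fa)$ as an oriented plane, for every $j$.

As the disks $u_j$ are rigid, $\Ker\tilde D_{u_j}$ equals $du_j(\fa)$ for $j\notin I$, and $\R\partial_t\oplus du_j(\fa)$ for $j\in I$. Write $\partial_t^j$ for this copy of $\partial_t$. We conclude that the glued orientation of \eqref{eq:quot} is given by the classes of $G(\partial_t^j)$, $j\in I$, in decreasing order.

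Finally, $dh_i$ vanishes on reparametrizations, and it is computed from the value of a section at the point that defines $h_i$. The convergence on the $i$th piece therefore gives
\[
N_i\,dh_i\big(G(\partial_t^j)\big)\to\delta_{ij},\qquad i,j\in I.
\]
So the matrix $\big(dh_i(G(\partial_t^j))\big)$ eventually has positive determinant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:d}}
The map $\partial^2$ is a derivation that vanishes on $k$, so it suffices to compute it on a chord $a$. The terms of $\partial^2a$ are indexed by the pairs $(u_0,u_1)$ in (A2). The sign in the Leibniz rule is exactly the Koszul sign for moving the odd element $\eta_{u_1}$ to the puncture where $u_1$ is attached. By Lemmas \ref{lma:assoc} and \ref{lma:glue}, the term of $(u_0,u_1)$ is therefore $\langle u,o\rangle$, where $u$ is a nearby disk and $o$ is given by
\[
dh_1\wedge dh_0=dh_1\wedge d(h_0-h_1).
\]
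Translation increases $h_1$ and fixes $h_0-h_1$, while $h_0-h_1\to\infty$ along the end. So $o$ is given by $\partial_t$ followed by the outward direction. These orientations are opposite at the two ends of an interval in $\hat\M_\Lambda/\R$. Since $\langle u,o\rangle$ is locally constant, the terms cancel in pairs. \qed

\section{DGA-morphisms induced by exact Lagrangian cobordisms}\label{sec:cob}

\subsection{Proof of Theorem \ref{thm:phi}}
By the Leibniz rule it suffices to show that $\Phi_L\partial a=\partial\Phi_La$ for each chord $a$ of $\Lambda_+$.

The terms of $\Phi_L\partial a$ are indexed by the buildings of the first type in (A3). The elements $\eta_{u_j}$ with $j\geq1$ are even, so inserting them causes no sign. By Lemmas \ref{lma:assoc} and \ref{lma:glue}, such a term is $\langle u,dh_0\rangle$ for a nearby disk $u$. Along this end $h_0\to+\infty$, so $dh_0$ is the outward orientation.

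The terms of $\partial\Phi_La$ are indexed by the buildings of the second type. The Leibniz sign is again the Koszul sign of $\eta_{u_1}$, so such a term is $\langle u,dh_1\rangle$. Along this end $h_1\to-\infty$, so $dh_1$ is the inward orientation.

Thus $\Phi_L\partial a-\partial\Phi_La$ is the sum of $\langle u,\text{outward}\rangle$ over all ends of the $1$-dimensional spaces $\M_L(a,\mathbf b)$. The two ends of each interval cancel. The last assertion of the theorem follows from Proposition \ref{prp:twist} and Lemma \ref{lma:ring}(b). \qed

\subsection{Proof of Theorem \ref{thm:funct}}
By (A4), the terms of $\Phi_{L_1\#L_2}(a)$ correspond bijectively to the terms of $\Phi_{L_2}\Phi_{L_1}(a)$. Lemma \ref{lma:glue} with $I=\emptyset$ shows that $\eta_u$ is the gluing of the even elements $\eta_{u_j}$. By Lemma \ref{lma:assoc}, corresponding terms are equal.

For $L=\R\times\Lambda$ we argue as in \cite{Kar}. Translation acts freely on non-trivial disks, so the only rigid disks in $\M_L$ are the trivial strips. Their boundary arcs project to constant paths, on whose generators $\rho$ takes the values $\pm1$. Hence $\Phi_L(a)=\pm a$. Since $L\#L=L$, the first part gives $\Phi_L\circ\Phi_L=\Phi_L$, and so $\Phi_L(a)=a$. \qed

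\subsection{Proof of Corollary \ref{cor:special}}
If $w_2(L)=\fb$, then $w_2(\fo_L)=0$ and Lemma \ref{lma:ring}(c) applies. If $L$ is orientable, we can choose the marking so that $p=0$. Then $\rho(e_\gamma)=\pm1$, which proves (a).

For (b), choose the marking so that $p$ vanishes on $\Lambda$. Then $\rho$ takes integer values on $\Lambda$. The composition
\[
\A(\Lambda;\Z)\to\A(\Lambda;k)\xrightarrow{\ \Phi_L\ }k\xrightarrow{\ q\mapsto1\ }\Z
\]
vanishes on the image of $\partial$, and modulo $2$ it counts the rigid disks of $L$.

For (c), the class $\mu=w_1(L)+w_1(M)$ is the reduction of the integral Maslov class of the Gauss map $g$. Hence $\mu^2=0$, that is, $w_1(L)^2=w_1(M)^2$. In dimension at most three we also have $w_2(L)=w_1(L)^2$, by Wu's formula on the double of $\bar L$.

For (d), choose the base point in $\Lambda$, and use paths in $\Lambda$ to reach the points of $\Lambda$ in Lemma \ref{lma:ring}(b). We obtain DGA-morphisms
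\begin{equation}\label{eq:aug}
\A(\Lambda;R(\Lambda))\to\A(\Lambda;R(L))\xrightarrow{\ \Phi_L\ }R(L),
\end{equation}
whose composition restricts to the natural map on $R(\Lambda)$. By Lemma \ref{lma:ring}(a), the target is free over $\Z$. \qed

\section{Sharpness of the coefficient ring}\label{sec:sharp}

We realize $K$ by ambient surgeries. Each handle of index $n-1$ creates a short Reeb chord, and its differential turns out to be the relation imposed by the cocore of the handle.

\subsection{A model handle}
The following is a version of the handles in \cite{DRs,BST}. Let $h(t,x)$ be a function on $\R\times\R^n$ with $\partial_th\geq0$, independent of $t$ for large $|t|$, and with $0$ as a regular value. Let $L(h)\subset\R\times J^1(\R^n)$ be the image of $\{(t,x,r):r^2=h(t,x)\}$ under
\[
y=\tfrac r2\nabla_xh,\qquad z=\tfrac{r^3}3+\tfrac r2\partial_th.
\]
This map is an immersion because $0$ is a regular value. It is injective because $\partial_th\geq0$. One computes $e^t\alpha=d(\tfrac r2e^t\partial_th)$ on $L(h)$. So $L(h)$ is an exact Lagrangian, and the primitive vanishes where $h$ is independent of $t$.

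Fix $1\leq j\leq n-1$, and write $x=(x',x'')\in\R^j\times\R^{n-j}$. Let $f_-=|x'|^2-1$, and let $\Lambda^-$ be the Legendrian defined by $f_--|x''|^2$. It meets the isotropic disk
\[
Q=\{|x'|\leq1,\ x''=y=z=0\}
\]
exactly in $\partial Q$.

Given a small $\nu>0$, choose a radial function $f_0\geq f_-$ of $x'$ with positive radial derivative away from $0$. We require that $f_0=|x'|^2$ near $0$, that $f_0=f_-$ for $|x'|\geq1+\nu$, and that the gradient on $|x'|\leq1+\nu$ be bounded independently of $\nu$. Let $f_\eps=f_0+\eps\chi$, where $\chi$ is a radial cut-off function that equals $1$ near $0$ and is supported in the unit ball. For small $\eps>0$ the radial derivative is still positive. Put
\[
h=(1-\vartheta(t))f_-+\vartheta(t)f_\eps-|x''|^2,
\]
where $\vartheta$ goes from $0$ to $1$ over a compact interval, with $\vartheta'>0$ in its interior.

The function $t$ has exactly one critical point on $L(h)$, of index $j$. The core $\{x''=r=0\}$ projects onto $Q$, and the cocore is $\{x'=0\}$. Over $|x'|\leq1+\nu$ we have $r^2+|x''|^2\leq3\nu+\eps$. Hence, for any neighborhood $U$ of $Q$ and for small $\nu$ and $\eps$, the handle $L(h)$ agrees with $\R\times\Lambda^-$ outside $\R\times U$. So we can attach it to a filling of a Legendrian $\Lambda'$ along any coorientation preserving contact embedding $\psi:U\to J^1(\R^n)$ with $\psi^{-1}(\Lambda')=\Lambda^-\cap U$.

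\begin{lma}\label{lma:realize}
Every $K$ as in Theorem \ref{thm:sharp} is realized by attaching model handles to the standard disk filling of the standard Legendrian sphere. The handles of index $n-1$ can be attached last, along disjoint embeddings $\psi_i$.
\end{lma}

\begin{proof}
Fix a trivialization $\varphi$ of $TK\otimes\C$, and order the handles by index. A filling has a trivialization of its complexified tangent bundle induced by that of $TX$. We show inductively that the handles can be attached so that this trivialization is homotopic to $\varphi$. For the $0$-handle this is automatic.

Suppose that a handle of index $j$ is to be attached along a framed sphere in $\Lambda'$. The Legendrian neighborhood theorem gives a contact embedding $\psi$ near $\partial Q$ that takes $\Lambda^-$ to $\Lambda'$ and realizes the framed sphere. Its derivative on the contact planes defines, up to homotopy, a map $\partial Q\to U(n)$. Comparing $\varphi$ with the trivialization of the model along the core extends this to a map $Q\to U(n+1)$. The pair $(U(n+1),U(n))$ is $2n$-connected, so we can deform the extension, relative to $\partial Q$, to a map $F:Q\to U(n)$.

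By general position, $\psi$ extends to a smooth embedding of $Q$. Its differential is homotopic to the isotropic monomorphism $F|_{TQ}$, through monomorphisms and relative to the boundary. Indeed, the Stiefel manifold of $j$-frames in $\R^{2n+1}$ is $(2n-j)$-connected. We thus have a formal isotropic embedding of $Q$ which is genuine near $\partial Q$.

Since $j<n$, Gromov's $h$-principle \cite[Theorem 7.11]{CE} deforms it, relative to a neighborhood of $\partial Q$, to an isotropic embedding. Carry $F$ along this deformation. The isotropic neighborhood theorem \cite[Section 2.5]{Gei} then extends $\psi$ to a contact embedding near $Q$, with derivative homotopic to $F$ relative to $\partial Q$.

Since $j+n<2n+1$, a small perturbation makes the interior of $\psi(Q)$ disjoint from $\Lambda'$. In the same way, disks belonging to handles of the same index can be made disjoint. We can now attach the model handle. By the choice of $F$, the new trivialization is again homotopic to $\varphi$.
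\end{proof}

\subsection{The disks of a short chord}
Let $\Lambda_\eps$ be the boundary of the filling from Lemma \ref{lma:realize}, where all handles of index $n-1$ have the same parameter $\eps$. As $\eps\to0$ it converges smoothly away from the points $\psi_i(0)$.

By the contact disk theorem \cite[Section 2.6]{Gei}, we may apply a compactly supported contactomorphism after which each $\psi_i$ is a translation in the $x$-variables near the origin. By general position, we may also assume that the line through $\psi_i(0)$ in the $z$-direction meets the limit $\Lambda_0$ nowhere else. Then there is a ball $B_i\subset T^*\R^n=\C^n$, independent of $\eps$, over which $\Lambda_\eps$ is, in centered coordinates,
\begin{equation}\label{eq:neck}
r^2+x_n^2=\eps+|x'|^2,\qquad y'=rx',\qquad y_n=-rx_n,\qquad z=r^3/3.
\end{equation}
Over $B_i$ there is exactly one Reeb chord $c_i$. It lies at $x=0$, joins $r=\pm\sqrt\eps$, and has length $\frac23\eps^{3/2}$. Its end points divide the belt circle $\{x'=0\}$ into two arcs $\beta_1$ and $\beta_2$, which we orient from $c_i^+$ to $c_i^-$. The belt circle projects to a figure eight in the last coordinate line.

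\begin{lma}\label{lma:two}
Equip $\C^n$ with an almost complex structure that is standard on the balls $B_i$. For small $\eps$ there are exactly two disks in $\C^n$ with boundary on the projection of $\Lambda_\eps$ and positive puncture $c_i$, namely the two lobes of the figure eight. They have no negative punctures, and they are regular and rigid.
\end{lma}

\begin{proof}
Such a disk $u$ has area at most $\frac23\eps^{3/2}$, and it passes through the center of $B_i$. In a fixed spherical shell in $B_i$, the projection of $\Lambda_\eps$ is embedded and converges smoothly as $\eps\to0$. By the monotonicity lemma \cite{Sik}, a disk that crosses this shell has area bounded below independently of $\eps$. So $u$ stays in $B_i$. The only chord there is $c_i$, and positivity of area excludes negative punctures.

Let $u^j$ be the $j$th coordinate of $u$, with $j<n$. By \eqref{eq:neck}, on the real line it takes values in $(1+ir)\R$. Here $r$ is a real function which tends to $\pm\sqrt\eps$ as $\zeta\to\mp\infty$, exponentially fast in the strip coordinate. Let $\Theta$ be a holomorphic function on the half-plane whose imaginary part is bounded and has boundary values $\arctan r$. Put $\theta=\arctan\sqrt\eps$. The imaginary part of
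\[
\Theta-\tfrac{2\theta}\pi\log(\zeta+i)
\]
is H\"older continuous on the boundary, including at $\infty$, so this function is bounded. It follows that $e^{-\Theta}u^j$ is holomorphic, is real on $\R$, and tends to zero at infinity. By Schwarz reflection and Liouville's theorem, $u^j=0$.

Thus $u$ lies in the last coordinate line, with boundary on the figure eight. Its area is that of one lobe, so it maps biholomorphically onto a lobe. Both lobes occur, since their oriented boundaries are $\beta_1$ and $\beta_2$.

At a lobe the linearized problem splits into $n$ scalar problems. The first $n-1$ have boundary condition $(1+ir)\R$. They are injective by the argument above. They have index zero, because the boundary line turns through the angle $-2\theta\in(-\pi,0)$. The last is the problem of an embedded polygon with one convex corner in a Riemann surface. It is surjective, and its kernel consists of the reparametrizations.
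\end{proof}

Fix such an $\eps$, and make $\Lambda=\Lambda_\eps$ chord generic by a perturbation away from the balls. Disks whose positive puncture is not one of the $c_i$ can be made regular by perturbing the almost complex structure near that puncture, outside the balls \cite[Lemma 4.5]{EES07}. We keep it integrable near the double points. For such a regular structure, projection from the cylindrical lift identifies $\hat\M_\Lambda/\R$ with the moduli spaces in $\C^n$ and preserves regularity \cite[Theorem 2.1]{DRl}. We use this lift. Then
\begin{equation}\label{eq:dc}
\partial c_i=\rho(\sigma_1)+\rho(\sigma_2),
\end{equation}
where $\sigma_1\in\fo(\beta_1)$ and $\sigma_2\in\fo(\beta_2)$ are the generators defined by the two lobes.

\begin{lma}\label{lma:sign}
Parallel transport across the cocore $\Delta\subset\bar L$ of the handle takes $\sigma_1$ to $-\sigma_2$.
\end{lma}

\begin{proof}
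Write the image of $\sigma_1$ as $s\sigma_2$, with $s=\pm1$. Changing $e_{c_i}$ or the marking affects $\sigma_1$ and $\sigma_2$ in the same way. Hence $s$ depends only on the model \eqref{eq:neck} and on the homotopy class, relative to the boundary, of the Gauss map $\Delta\to U(n+1)/O(n+1)$.

This homotopy class is the same for every handle of index $n-1$ in every filling constructed above. Indeed, the normal framing $\partial_{x_1},\dots,\partial_{x_{n-1}}$ of the belt circle extends over the cocore. So for two cocores, the bundles $TL|_\Delta$ glue along the boundary to a trivial bundle over $S^2$. The difference of the two Gauss maps lies in $\pi_2(U(n+1)/O(n+1))=\Z_2$, which is detected by $w_2$. It is therefore zero.

We may thus compute $s$ in the case $K=S^{n-1}\times D^2$, taking $\eps$ small enough for both fillings. This manifold is parallelizable and has one handle of index $n-1$. By Corollary \ref{cor:special}(a), the filling has a coefficient system in $\Z$. Since $\Phi_L$ is the identity on $\Z$, Theorem \ref{thm:phi} and \eqref{eq:dc} give
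\[
0=\Phi_L(\partial c_1)=(s+1)\rho(\sigma_2)=\pm(s+1).
\]
Hence $s=-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp} and Corollary \ref{cor:ex}}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Turn the handle decomposition upside down. Then $\bar L$ is obtained from $\Lambda$ by attaching cells of dimension at least two, and the $2$-cells are the cocores of the handles of index $n-1$. In particular, $\Lambda$ is connected.

By Lemma \ref{lma:ring}(d), Lemma \ref{lma:sign} and \eqref{eq:dc}, the map $R(\Lambda)\to R(L)$ is onto, and its kernel is the two-sided ideal generated by the elements $\partial c_i$. Every element of this ideal is a boundary, since $\partial(xc_iy)=\pm x(\partial c_i)y$ for homogeneous $x,y\in R(\Lambda)$. Conversely, an element of $R(\Lambda)$ that is a boundary maps to zero in $R(L)$, by \eqref{eq:aug}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
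(a) Let $E$ be the non-trivial real vector bundle of rank $n$ over $S^2$. It splits off a trivial line, so its sphere bundle has a Morse function with four critical points, of indices $0$, $2$, $n-1$ and $n+1$. Let $K$ be the complement of the top handle. Then $K$ is simply connected and $\partial K=S^n$.

Stably, $TK$ is the pullback of $E$. So $w_2(K)$ is non-zero on a section of the sphere bundle. The bundle $TK\otimes\C$ is stably trivial, and hence trivial, since its rank is in the stable range. By Lemma \ref{lma:ring}(a), $R(\Lambda)=\Z$ and $R(L)=\Z_2$. Theorem \ref{thm:sharp} now shows that the unit has order two. The assertion about other fillings follows from Corollary \ref{cor:special}(d), applied to the component bounded by $\Lambda$.

(b) Let $K$ be an oriented $4$-dimensional handlebody modelled on a presentation $2$-complex of $G$. Changing the framing of a $2$-handle by one changes the cellular cochain representing $w_2(K)$ on that cell only. So we can arrange that $w_2(K)$ is the pullback of $w$. The bundle $TK\otimes\C$ is trivial, because $K$ is orientable and has the homotopy type of a $2$-complex. The boundary is an oriented $3$-manifold, hence spin. Now apply Theorem \ref{thm:sharp} and Lemma \ref{lma:ring}(a).
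\end{proof}

\begin{rmk}\label{rmk:EES}
For the spheres in Corollary \ref{cor:ex}(a), the element $2$ is also a boundary with the signs of \cite{EES05,Kar}. In those schemes the relative sign of the two lobes is determined by the model \eqref{eq:neck} and by the spin structure along the belt circle. The two spin structures along this circle give opposite results \cite[Section 4.4]{EES05}. Applying \cite[Theorem 2.5]{Kar} to the filling $S^{n-1}\times D^2$ shows that the lobes cancel for the structure that extends over the cocore.

Our $K$ is not spin, so the unique spin structure of $S^n$ fails to extend over some cocore. For the corresponding chord, $\partial c_i=\pm2$. Thus no choice of signs for the disks of $L$ makes $\Phi_L$ a DGA-morphism over $\Z$.
\end{rmk}

\end{document}
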